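\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Ans}{{\mathfrak{An}}_S}
\newcommand{\lto}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Charts for analytic moduli spaces]{Charts for the moduli space
of simple (co)framed sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

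\begin{abstract}
Let $X\to S$ be a proper flat morphism of complex spaces and $\cF$ a
coherent sheaf on $X$. Flenner and L\"ubke proved that the simple pairs
$(\cE,\varphi:\cF\to\cE)$ have a fine moduli space if $X$ is
cohomologically flat over $S$ in dimension $0$. We give a short proof
that constructs the charts of this space directly. It uses no
representability criterion and no flattening, and it shows that
cohomological flatness is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a proper morphism $f:X\to S$ of complex spaces and a coherent
$\cO_X$-module $\cF$. Complex spaces need be neither reduced nor
separated. We write $\Ans$ for the category of complex spaces over $S$,
and indicate base change by a subscript, as in $X_T=X\times_ST$.

For $T\in\Ans$, a \emph{coframed sheaf} on $X_T/T$ is a pair
$a=(\cE,\varphi)$ consisting of

(a) a coherent $\cO_{X_T}$-module $\cE$ that is flat over $T$,

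(b) a homomorphism $\varphi:\cF_T\to\cE$.

\noindent
A \emph{morphism} $(\cE,\varphi)\to(\cE',\varphi')$ is a homomorphism
$\alpha:\cE\to\cE'$ with $\alpha\varphi=\varphi'$. We call $a$
\emph{simple} if none of its fibres $a(t)$, $t\in T$, has an
automorphism other than the identity. \emph{Framed} sheaves are defined
in the same way, with $\varphi:\cE\to\cF_T$ and $\varphi'\alpha=\varphi$.

Let $P(T)$ be the set of isomorphism classes of simple coframed sheaves
on $X_T/T$. Pullback makes $P$ a functor on $\Ans$. We prove the
following.

\begin{thm}\label{main}
If $f$ is flat, then $P$ is represented by a complex space over $S$,
in general not separated. If $\cF$ is $S$-flat as well, the same is
true of the functor of simple framed sheaves.
\end{thm}

This is the theorem of Flenner and L\"ubke \cite[1.1]{FL}, who assume
in addition that $f_*\cO_X\to f_*\cO_{X(s)}$ is surjective for every
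$s\in S$. That assumption fails, for instance, when a twisted cubic
degenerates to a plane cubic with an embedded point.

Beyond the basic theory of complex spaces we quote two results: the
representability of $\uHom$, and the existence of families of coherent
sheaves that are formally versal at every point. Both concern sheaves
without a framing, and both are also quoted in \cite{FL}. The proof in
\cite{FL} rests on three further tools. These are a representability
criterion for analytic functors \cite[7.5]{FS}, a theorem that passes
semiuniversal deformations and openness of versality from sheaves to
pairs \cite[10.12]{Bi}, and a flattening result \cite[9.10]{FS}. The last
is combined with base change for certain auxiliary Hom functors to
settle the main point of that proof, namely that two simple families
agree along a locally closed subspace.

None of these further tools is needed here. The condition
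$\alpha\varphi=\varphi'$ is an inhomogeneous linear equation for
$\alpha$, and simplicity says that its linear part is injective. This
gives at once the openness of simplicity, the sheaf property of $P$,
and equations for the locus where two families agree. A chart of the
moduli space is then a transversal to one isomorphism class in the
linear space of all coframings of a versal family.

The result has several predecessors. Moduli of simple sheaves without
framing are due to Kosarew and Okonek \cite{KO}, see also \cite{FS}, and
stable framed sheaves on projective manifolds are treated in \cite{HL}.
For bundles with a section, Kosarew and Lupascu \cite[\S2]{KL} observe
that the linear space of sections over a semiuniversal family is
versal, and sketch how a moduli space then follows from the criteria
of \cite{KO}. Our Lemma \ref{cover} is a form of their observation.
Recently Karpov \cite[App.~A]{Ka} constructed analytic moduli of
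Pandharipande--Thomas pairs, again by the criterion used in \cite{FL}.
He obtains the locus of morphisms between two such pairs by pulling
back along the section given by the second pair, and Proposition
\ref{linear} applies the same device to arbitrary coframed sheaves.
The use of a transversal is modelled on Godement's construction of
quotient manifolds \cite[Part~II, Ch.~III, \S12]{Se}. Thus the
individual devices are known. The point of this note is that together
they prove the whole theorem without the general machinery.

Section 2 states the two quoted results and proves a form of the
inverse function theorem. Section 3 solves the linear equation, and
Section 4 constructs and glues the charts.

\section{Preparations}

From now on $f$ is proper and flat. A coherent sheaf $\cH$ on a complex
space $T$ defines a linear fibre space $\V(\cH)$ over $T$, whose points
with values in $Z\to T$ are the homomorphisms $\cH_Z\to\cO_Z$. Linear
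maps $\V(\cH)\to\V(\cK)$ correspond to homomorphisms $\cK\to\cH$; see
\cite[Ch.~1]{Fi}. The first quoted result is \cite[3.2]{Fl2}, see also
\cite{Bi}.

\begin{thm}\label{hom}
Let $T\in\Ans$, and let $\cG,\cE$ be coherent sheaves on $X_T$ with
$\cE$ flat over $T$. Then the module-valued functor
$Z\mapsto\Hom_{X_Z}(\cG_Z,\cE_Z)$ on complex spaces over $T$ is
represented by a linear fibre space $\uHom(\cG,\cE)=\V(\cH)$, with
$\cH$ coherent on $T$.
\end{thm}

A \emph{fat point} is a complex space with exactly one point. The
second result combines the existence of semiuniversal deformations of
coherent sheaves \cite{ST}, \cite{BK} with the openness of formal
versality for them \cite{Fl1}.

\begin{thm}\label{versal}
Let $s\in S$ and let $\cE_0$ be a coherent sheaf on $X(s)$. There are
$V\in\Ans$, a point $v\in V$ over $s$, and a $V$-flat coherent sheaf
$\cE$ on $X_V$ with $\cE(v)\cong\cE_0$, such that $\cE$ is formally
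versal at every point of $V$. This means the following. Let $Z\subset
Z'$ be fat points over $S$, let $\cE'$ be a $Z'$-flat coherent sheaf on
$X_{Z'}$, and suppose given an $S$-morphism $g:Z\to V$ and an
isomorphism $\theta:\cE'_Z\to g^*\cE$. Then $g$ extends to an
$S$-morphism $g':Z'\to V$ in such a way that $\theta$ extends to an
isomorphism $\theta':\cE'\to g'^*\cE$.
\end{thm}

A morphism $p:Y\to T$ is \emph{formally smooth} if, for all fat points
$Z\subset Z'$ over $T$, every $T$-morphism $Z\to Y$ extends to a
$T$-morphism $Z'\to Y$. The next lemma is the classical infinitesimal
criterion for smoothness (cf.\ \cite{Gr}). We include its proof.

\begin{lem}\label{ift}
Let $p:Y\to T$ be formally smooth, $y\in Y$ and $t=p(y)$. If
$h_1,\dots,h_d\in\fm_y$ induce a basis of
$\fm_y/(\fm_y^2+\fm_t\cO_{Y,y})$, then
$$
(p,h):(Y,y)\lto(T\times\C^d,(t,0))
$$
is an isomorphism of germs. In particular $p$ has a section over a
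neighbourhood of $t$.
\end{lem}

\begin{proof}
Put $A=\cO_{T,t}$, $B=\cO_{Y,y}$ and $C=A\{z_1,\dots,z_d\}$. The
$A$-algebra map $\pi:C\to B$, $z_i\mapsto h_i$, is surjective on
cotangent spaces, hence surjective. It identifies
$\bar C=C/(\fm_C^2+\fm_AC)$ with $B/(\fm_B^2+\fm_AB)$. By formal
smoothness, the resulting map $B\to\bar C$ lifts for each $n\ge2$ to an
$A$-algebra map $B\to C/\fm_C^n$. This lift is also surjective on
cotangent spaces, so $\dim_\C B/\fm_B^n\ge\dim_\C C/\fm_C^n$. Therefore
the surjection $C/\fm_C^n\to B/\fm_B^n$ induced by $\pi$ is bijective,
and $\ker\pi\subset\bigcap_n\fm_C^n=0$.
\end{proof}

\section{Morphisms of coframed sheaves}

Let $a=(\cE,\varphi)$ and $b=(\cE',\varphi')$ be coframed sheaves on
$X_T/T$. Denote by $T(a,b)$ the set of all $t\in T$ for which the map
$$
\Hom(\cE(t),\cE'(t))\lto\Hom(\cF_T(t),\cE'(t)),\qquad
\beta\longmapsto\beta\circ\varphi(t),
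\leqno(*)
$$
is injective.

Then $T(a,a)$ is exactly the set of $t$ for which $a(t)$ is simple.
Indeed, if $\alpha$ is an automorphism of $a(t)$, then $\alpha-\id$
lies in the kernel of $(*)$. Conversely, if $\beta$ lies in this
kernel, then $\id+\varepsilon\beta$ is an automorphism of $a(t)$ for
small $\varepsilon\in\C$, because the algebra $\End(\cE(t))$ has finite
dimension. (Taking $\beta=\alpha-c\cdot\id$ shows that this is also the
notion of simplicity in \cite[3.1]{FL}.)

\begin{pro}\label{linear}
The set $T(a,b)$ is open, and it contains a closed complex subspace
$D(a,b)$ with the following property. For every $Z\to T(a,b)$ there is
at most one morphism $a_Z\to b_Z$, and there is one if and only if
$Z\to T(a,b)$ factors through $D(a,b)$.
\end{pro}

\begin{proof}
By Theorem \ref{hom} we can write $\uHom(\cE,\cE')=\V(\cH)$ and
$\uHom(\cF_T,\cE')=\V(\cK)$. The linear map $\alpha\mapsto\alpha\varphi$
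and the section $\varphi'$ correspond to homomorphisms
$$
u:\cK\lto\cH\qquad\text{and}\qquad\mu:\cK\lto\cO_T.
$$
The map $(*)$ is the transpose of $u(t)$. By Nakayama's lemma,
$T(a,b)$ is therefore the open set $T\setminus\supp(\coker u)$.
Restricting to it, we may assume that $u$ is surjective.

The morphisms $a_Z\to b_Z$ are the solutions $\lambda:\cH_Z\to\cO_Z$ of
$\lambda\circ u_Z=\mu_Z$. The sequence
$(\ker u)_Z\to\cK_Z\to\cH_Z\to0$ is exact. Hence there is at most one
solution, and there is one precisely when $\mu_Z$ vanishes on the image
of $(\ker u)_Z$. So the subspace $D(a,b)$ defined by the coherent ideal
$\mu(\ker u)$ has the required property.
\end{proof}

\begin{cor}\label{simple}
{\em (1)} For any coframed sheaf $a$ on $X_T/T$, the set of points $t$
with $a(t)$ simple is open.

{\em (2)} A simple coframed sheaf has no endomorphism except the
identity, and $P$ is a sheaf for open coverings.

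{\em (3)} If $a$ and $b$ are simple, then $Z\to T$ factors through the
locally closed subspace $D(a,b)\cap D(b,a)$ of $T$ if and only if
$a_Z\cong b_Z$.
\end{cor}

\begin{proof}
Taking $b=a$ in the proposition gives (1) and the first half of (2). So
isomorphisms between simple coframed sheaves are unique. Local
isomorphisms therefore glue, and isomorphisms given on the overlaps of
a covering satisfy the cocycle condition. Thus $P$ is a sheaf.

If $Z\to T$ factors through $D(a,b)\cap D(b,a)$, there are morphisms
$a_Z\to b_Z$ and $b_Z\to a_Z$, and by (2) they are inverse to each
other. Conversely, let $a_Z\cong b_Z$. For $t$ in the image of $Z$ the
fibres $a(t)$ and $b(t)$ are isomorphic and simple, so
$t\in T(a,b)\cap T(b,a)$. By the proposition, $Z\to T$ factors through
both $D(a,b)$ and $D(b,a)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Given $a\in P(T)$ and $b\in P(T')$, apply Corollary \ref{simple}(3) to
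their pullbacks to $T\times_ST'$. We obtain a locally closed subspace
$$
T\times_PT'\subset T\times_ST'
$$
whose $Z$-valued points are the pairs $(g,g')$ with $g^*a=g'^*b$ in
$P(Z)$. In particular its topology is induced by that of $T\times T'$.

We call $(U,\xi)$, with $U\in\Ans$ and $\xi\in P(U)$, a \emph{chart} if
$T\times_PU\to T$ is an open embedding for all $T\in\Ans$ and
$a\in P(T)$. Fix $s\in S$ and a simple coframed sheaf
$a_0=(\cE_0,\varphi_0)$ on $X(s)$. We find a chart containing $a_0$ in
two steps.

\begin{lem}\label{cover}
There are $W\in\Ans$, $\xi\in P(W)$ and $w\in W$ over $s$ with
$\xi(w)\cong a_0$, such that $T\times_PW\to T$ is formally smooth for
all $T\in\Ans$ and $a\in P(T)$.
\end{lem}

\begin{proof}
Take $V$ and $\cE$ from Theorem \ref{versal}, and put
$L=\uHom(\cF_V,\cE)$. An $S$-morphism $Z\to L$ is a pair $(g,\psi)$ with
$g:Z\to V$ and $\psi:\cF_Z\to g^*\cE$. So $L$ carries a tautological
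coframed sheaf $\xi$, whose fibre at $w=(v,\varphi_0)$ is $a_0$. Let
$W\subset L$ be the set where $\xi$ is simple. It is open by Corollary
\ref{simple}(1).

Let $Z\subset Z'$ be fat points over $T$, and write
$a_{Z'}=(\cE',\varphi')$. A $T$-morphism $Z\to T\times_PW$ is an
$S$-morphism $(g,\psi):Z\to W$ for which there is an isomorphism
$\theta:\cE'_Z\to g^*\cE$ with $\theta\varphi'_Z=\psi$. Extend
$(g,\theta)$ to $(g',\theta')$ by Theorem \ref{versal}. Then
$(g',\theta'\varphi'):Z'\to L$ extends $(g,\psi)$, takes values in the
open set $W$, and pulls $\xi$ back to $a_{Z'}$ up to isomorphism. This
is the required extension.
\end{proof}

The conclusion of the lemma remains true when $W$ is replaced by any
open neighbourhood of $w$.

\begin{pro}\label{chart}
After shrinking $W$ around $w$, there is a closed subspace $U\subset W$
through $w$ such that $(U,\xi_U)$ is a chart.
\end{pro}

\begin{proof}
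Let $p,q$ be the projections of $R=W\times_PW$ to $W$, and let
$y=(w,w)\in R$. Since $R$ is a subspace of $W\times W$, the ideal
$\fm_y$ is generated by $p^*\fm_w$ and $q^*\fm_w$. We can therefore
choose $h_1,\dots,h_d\in\fm_w$ such that the functions $h_i\circ q$
induce a basis of $\fm_y/(\fm_y^2+p^*\fm_w\cdot\cO_{R,y})$. Shrink $W$
so that the $h_i$ are defined on it, and let $U\subset W$ be the
subspace with ideal $(h_1,\dots,h_d)$.

By Lemmas \ref{cover} and \ref{ift}, the map
$(p,h\circ q):R\to W\times\C^d$ is a local isomorphism at $y$. The
inverse image of $W\times\{0\}$ is $W\times_PU$. Hence
$$
p:W\times_PU\lto W
\leqno(**)
$$
is an open embedding on some open neighbourhood $N$ of $y$. As
$W\times_PU$ has the topology induced by $W\times W$, there is an open
neighbourhood $W'$ of $w$ with $W'\times_P(U\cap W')\subset N$. Replace
$W$ by $W'$ and $U$ by $U\cap W'$. Then $(**)$ itself is an open
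embedding.

Now let $a\in P(T)$. It suffices to show that $T\times_PU\to T$ is an
open embedding over a neighbourhood of each point $t$ of its image.
Such a point is also in the image of $T\times_PW\to T$. By Lemmas
\ref{cover} and \ref{ift}, this map has a section over an open
neighbourhood $T'$ of $t$. In other words, $a_{T'}=g^*\xi$ for some
$S$-morphism $g:T'\to W$. Then $T'\times_PU\to T'$ is the base change of
$(**)$ along $g$, and so it is an open embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{chart} we can choose charts $(U_i,\xi_i)$ such that
every simple coframed sheaf on a fibre of $f$ occurs in some $\xi_i$.
Both projections of $U_i\times_PU_j$ are open embeddings. They identify
the open set of points of $U_i$ whose fibre occurs in $\xi_j$ with the
corresponding open set of $U_j$. The identification is the only
$S$-morphism from the first set to $U_j$ that pulls $\xi_j$ back to
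$\xi_i$, so the cocycle condition holds. Thus the $U_i$ glue to a
complex space $M$ over $S$. Since $P$ is a sheaf, the $\xi_i$ glue to an
element $\eta\in P(M)$.

Let $a\in P(T)$. The open subspaces $T_i=T\times_PU_i$ cover $T$. The
projections $T_i\to U_i\subset M$ agree on $T_i\cap T_j$, because there
they define a map to $U_i\times_PU_j$. So they glue to an $S$-morphism
$g:T\to M$, and $g^*\eta=a$ because this holds on each $T_i$. If
$g':T\to M$ is any $S$-morphism with $g'^*\eta=a$, then on
$g'^{-1}(U_i)$ it defines a section of the open embedding
$T\times_PU_i\to T$, and so coincides there with $g$. Hence $(M,\eta)$
represents $P$.

Finally, let $\cF$ be $S$-flat and consider framed sheaves. Theorem
\ref{hom} now applies to homomorphisms into $\cF_T$. In Section 3 use
the linear map $\uHom(\cE,\cE')\to\uHom(\cE,\cF_T)$,
$\alpha\mapsto\varphi'\alpha$, and the section $\varphi$. In Lemma
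\ref{cover} use $L=\uHom(\cE,\cF_V)$ and the extension
$(g',\varphi'\circ\theta'^{-1})$. The rest of the proof is unchanged.
\end{proof}

\end{document}
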